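# Gorenstein symmetry for Noether algebras via an Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen proved that a Noether algebra satisfying the Auslander condition has equal left and right self-injective dimensions. We give a short proof that uses only textbook homological algebra. After one localization, the Euler characteristic of $\operatorname{Ext}^*(-,A)$ is a surjection between free abelian groups of the same finite rank. It is therefore injective, and this forces the high Ext modules to vanish.

## 1. Introduction

A *Noether algebra* is a nonzero algebra $A$ that is module-finite over a commutative Noetherian ring $R$. Write $\operatorname{id}$ and $\operatorname{fd}$ for injective and flat dimension. Let
$$0\to A\to I^0\to I^1\to\cdots$$
be the minimal injective resolution of the left module ${}_AA$. The *Auslander condition* says that $\operatorname{fd} I^j\le j$ for all $j\geq 0$.

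**Theorem 1** (Shen [11, Theorems 1.3 and 3.3]). *Let $A$ be a Noether algebra satisfying the Auslander condition. Then $\operatorname{id}{}_AA$ is finite if and only if $\operatorname{id}A_A$ is finite, and in that case they are equal.*

**Previous results.** Auslander and Reiten [1] proved this for Artin algebras. Huang proved it for two-sided Artinian rings, where a weaker grade condition suffices [5, Corollary 2.6]; see also the earlier work of Hoshino [4]. For any two-sided Noetherian ring, the two dimensions agree when both are finite, by Zaks [13]. Huang asked whether Theorem 1 holds for all two-sided Noetherian rings [6, Question 4.16], and Shaul [10] recently gave a counterexample.

To my knowledge, Shen's is the only previous proof for Noether algebras. It combines Kanda's description of indecomposable injectives and Bass numbers with the Serre-type criterion of [12] to obtain a local criterion for the Auslander condition. It then applies Iyama's grade bijection between simple modules [8] over every localization. It also uses Auslander's theorem that the condition is left–right symmetric [3, Theorem 3.7], the decomposition of injectives into indecomposables, and Iwanaga's formula for self-injective dimension.

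**What is new.** The proof below quotes none of these results. Its main step is Proposition 3, which does not involve the Auslander condition. There, a single alternating sum takes the place of Iyama's bijection. Only Ext modules of finitely generated modules are localized, so no structure theory of injective modules is needed. The same proof gives two stronger statements, which appear to be new for Noether algebras.

**Theorem 2.** *Let $A$ be a Noether algebra. The following equalities hold in $\mathbb N\cup\{\infty\}$.*

*(a) If $\operatorname{id}{}_AA<\infty$, then $\operatorname{id}A_A=\max_j\operatorname{fd}I^j$.*

*(b) If $\operatorname{fd}I^j\le j+1$ for all $j$, then $\operatorname{id}{}_AA=\operatorname{id}A_A$.*

As in [1] and [11], the underlying finiteness fact is that a finite-dimensional algebra has equally many simple left and right modules. Grothendieck groups were already used for this problem over Artinian rings by Hoshino [4].

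## 2. Two standard facts

For a finitely generated left or right module $M$, put
$$D^iM=\operatorname{Ext}^i(M,A),\qquad M^*=D^0M.$$
These are finitely generated modules on the opposite side. By Baer's criterion, $\operatorname{id}{}_AA\le d$ if and only if $D^{d+1}M=0$ for all finitely generated left modules $M$. The same holds on the right.

We use two classical facts about a finitely generated right module $N$; see [2, VI.5.3] and [7].

**(A)** *For every injective left module $I$, we have $\operatorname{Hom}(D^qN,I)\cong\operatorname{Tor}_q(N,I)$. In particular, $\operatorname{Hom}(D^qN,I)=0$ if $q>\operatorname{fd}I$.*

**(B)** *If $\operatorname{id}{}_AA<\infty$, there is a spectral sequence of right modules with finitely many nonzero columns,*
$$E_2^{p,q}=D^pD^qN,\qquad d_r\colon E_r^{p,q}\to E_r^{p+r,\,q+r-1}.$$
*It has $E_\infty^{p,q}=0$ for $p\ne q$, and the $E_\infty^{p,p}$ are the factors of a finite filtration of $N$.*

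We recall the proofs. Let $P_\bullet\to N$ be a resolution by finitely generated projectives. Then $P_\bullet\otimes_AI\cong\operatorname{Hom}(P_\bullet^*,I)$, and taking homology gives (A).

For (B), filter the double complex $P_q\otimes_AI^p\cong\operatorname{Hom}(P_q^*,I^p)$ by its finitely many columns, indexed by $p$. Its total complex, graded by $p-q$, has cohomology $N$ concentrated in degree $0$. The first page is $\operatorname{Hom}(D^qN,I^p)$, so the second is $D^pD^qN$. Right multiplication by $a\in A$ lifts to a chain endomorphism of $I^\bullet$, which induces the usual action of $a$ on $E_2$ and on $N$. Hence the differentials from $E_2$ on are $A$-linear, and $N$ is filtered by submodules.

## 3. The Euler characteristic

**Proposition 3.** *Let $A$ be a Noether algebra with $\operatorname{id}{}_AA<\infty$, and let $n\ge0$. Suppose that every finitely generated right module $N$ satisfies*
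$$D^pD^qN=0\qquad\text{for all } p\ge0 \text{ and } q>n. \tag{$*$}$$
*Then $\operatorname{id}A_A\le n$.*

*Proof.* Otherwise $L=D^{n+1}N_0\neq0$ for some finitely generated right module $N_0$. Localize at a minimal prime $\mathfrak p$ of $\operatorname{Supp}_RL$. Both hypotheses persist, because $D^i$ commutes with localization and every finitely generated $A_{\mathfrak p}$-module is the localization of a finitely generated $A$-module. So we may assume that $(R,\mathfrak m)$ is local and that $L\ne0$ has finite length.

Let $G$ and $G'$ be the Grothendieck groups of left and of right $A$-modules of finite length. They are free on the simple modules. By Nakayama's lemma, the simple modules are those of the finite-dimensional algebra $A/\mathfrak mA$. Hence $G$ and $G'$ have the same finite rank.

A finitely generated module has finite length exactly when a power of $\mathfrak m$ kills it, so each $D^i$ preserves finite length. Since $\operatorname{id}{}_AA<\infty$, the long exact sequence of Ext shows that
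$$\chi\colon G\to G',\qquad \chi[M]=\sum_p(-1)^p[D^pM]$$
is a well-defined homomorphism.

Let $N$ be a right module of finite length. By $(*)$, the page $E_2$ in (B) has only finitely many nonzero terms, and they have finite length. The alternating sum of the terms does not change from page to page, so
$$[N]=\sum_{p,q}(-1)^{p+q}[D^pD^qN]=\chi\Big(\sum_{q=0}^n(-1)^q[D^qN]\Big).$$
Thus $\chi$ is surjective. As $G$ and $G'$ are free of the same finite rank, $\chi$ is injective. But $[L]\ne0$, while $\chi[L]=0$ by $(*)$. This is a contradiction. $\square$

## 4. Proof of Theorem 1

**Step 1.** *If $d=\operatorname{id}{}_AA<\infty$, then $\operatorname{id}A_A\le d$.*

We have $I^p=0$ for $p>d$, so $\operatorname{fd}I^p\le d$ for all $p$. Let $N$ be a finitely generated right module and let $q>d$. By (A), the complex $\operatorname{Hom}(D^qN,I^\bullet)$ is zero. Hence so is its cohomology $D^pD^qN$, and Proposition 3 applies with $n=d$.

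If one quotes Auslander's theorem that the Auslander condition passes to $A^{\mathrm{op}}$, as [11] does, the proof ends here. Step 2 proves directly the small part of that theorem that is needed. Its last paragraph is a known observation; compare [5, Lemma 2.3].

**Step 2.** *If $d=\operatorname{id}A_A<\infty$, then $\operatorname{id}{}_AA\le d$.*

It suffices to show that every finitely generated left module $M$ satisfies
$$D^pD^qM=0\qquad\text{for } p<q.$$
Indeed, $D^pD^qM$ also vanishes for $p>d$. It then vanishes for all $p$ when $q>d$, and Proposition 3 applies to $A^{\mathrm{op}}$ with $n=d$.

Suppose that $H=D^pD^qM\neq0$ for some $p<q$, and choose such a pair with $p$ minimal. Then $H=E_2^{p,q}$ in the spectral sequence (B) for $A^{\mathrm{op}}$ and $M$. All differentials into this position vanish by minimality of $p$, and $E_\infty^{p,q}=0$. So $H$ has a finite filtration whose factors are subquotients of the modules $D^{p+r}(D^{q+r-1}M)$ with $r\ge2$.

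For $j\le p$ we have $\operatorname{fd}I^j<p+2$. By (A) and the exactness of $\operatorname{Hom}(-,I^j)$, it follows that $\operatorname{Hom}(H,I^j)=0$. Therefore
$$\operatorname{Ext}^j(H,A)=0\qquad\text{for } 0\le j\le p. \tag{$**$}$$

Now resolve $D^qM$ by finitely generated projectives $Q_\bullet$. Put $C_0=Q_0^*$ and $C_j=\operatorname{coker}(Q_{j-1}^*\to Q_j^*)$ for $j\geq1$, so that $H\subseteq C_p$. Minimality of $p$ gives $D^jD^qM=0$ for $j<p$. Hence the sequences $0\to C_{j-1}\to Q_j^*\to C_j\to0$ are exact for $1\le j\le p$. By $(**)$ they yield
$$\operatorname{Hom}(H,C_p)\hookrightarrow\operatorname{Ext}^1(H,C_{p-1})\hookrightarrow\cdots\hookrightarrow\operatorname{Ext}^p(H,C_0)=0.$$
This contradicts $0\ne H\subseteq C_p$.

Steps 1 and 2 together prove Theorem 1. $\square$

## 5. Proof of Theorem 2

(a) Put $n=\max_j\operatorname{fd}I^j$ and $e=\operatorname{id}A_A$. If $n$ is finite, then (A) gives $(*)$ exactly as in Step 1, so $e\le n$. The reverse inequality is well known (compare [9]). If $e$ is finite, then (A) gives $\operatorname{Tor}_{e+1}(N,I^j)=0$ for all finitely generated $N$ and all $j$, so $n\le e$.

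(b) Step 2 used the Auslander condition only through the inequality $\operatorname{fd}I^j<p+2$ for $j\le p$. This still holds, so $\operatorname{id}{}_AA\le\operatorname{id}A_A$.

Conversely, suppose that $d=\operatorname{id}{}_AA$ is finite. For $j<d$ we have $\operatorname{fd}I^j\le d$ by hypothesis. Put $K^j=\ker(I^j\to I^{j+1})$, so that $K^0\cong A$ and $K^d=I^d$. The exact sequences $0\to K^j\to I^j\to K^{j+1}\to0$ give $\operatorname{fd}K^j\le j$ by induction. Thus $\operatorname{fd}I^d\le d$ as well, and (a) gives $\operatorname{id}A_A\le d$. $\square$
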